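# The exact uniformity needed for infinite sumset patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radić proved that if $A_1,\dots,A_k$ are $U^k(\Phi)$-uniform, then some infinite set $B$ satisfies $B^{\oplus i}\subset A_i$ for all $i\le k$. Hernández and Radić extended this to arbitrary numbers of summands $\ell_1,\dots,\ell_k$. We give each set its own degree of uniformity and determine exactly which degrees suffice. We do this for all mixed sumsets $B_1^{\oplus u_1}+\dots+B_d^{\oplus u_d}$ and for all prefix-closed families of weighted sums $w_1b_1+\dots+w_mb_m$. For weighted sums the answer involves quasisymmetric functions and a further obstruction that no degree of uniformity removes. In particular, $U^k$-uniformity allows $2^{k-1}$ weighted sumsets of one set $B$ to be prescribed, and no more.

## 1. Introduction

Let $\Phi$ be a Følner sequence in $\mathbb N=\{1,2,\dots\}$. A bounded sequence $f$ *admits correlations* if all finite products of shifts of $f$ and $\bar f$ have averages along $\Phi$. Put $\Delta_hf(n)=f(n)\overline{f(n+h)}$. The local uniformity seminorms of Host and Kra [HK2] are given by
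$$\|f\|_{U^k(\Phi)}^{2^k}=\lim_{H\to\infty}\mathbb E_{h\in[1,H]^k}\lim_{N\to\infty}\mathbb E_{n\in\Phi_N}\Delta_{h_1}\cdots\Delta_{h_k}f(n).$$
A set $A\subset\mathbb N$ is *$U^k(\Phi)$-uniform* if $1_A$ admits correlations, $d_\Phi(A)>0$ and $\|1_A-d_\Phi(A)\|_{U^k(\Phi)}=0$. It is $U^\infty(\Phi)$-uniform if this holds for all $k$. We write $B^{\oplus\ell}$ for the set of sums of $\ell$ distinct elements of $B$, with $B^{\oplus0}=\{0\}$.

### Known results

Kra, Moreira, Richter and Robertson [KMRR3] proved that every set of positive upper Banach density contains a shift of $B\cup\dots\cup B^{\oplus k}$ for some infinite $B$. In [KMRR2, Conjecture 3.26] they conjectured a version without a shift for uniform sets.

Radić [R, Theorem 1.1] proved that if $k\ge2$ and $A_1,\dots,A_k$ are all $U^k(\Phi)$-uniform, then some infinite $B$ has $B^{\oplus i}\subset A_i$ for all $i\le k$. He also treated infinitely many $U^\infty(\Phi)$-uniform sets [R, §5.2], and sums $\sum\epsilon_iB_i$ with $\epsilon_i\in\{0,1\}$ [R, §5.5].

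The best previous result is due to Hernández and Radić [HR, Theorem 1.2], and it settles the conjecture. Under the same hypothesis, they obtain $B^{\oplus\ell_i}\subset A_i$ for any distinct $\ell_1,\dots,\ell_k$. Weighted sums inside a shift of a single dense set were classified by Hernández [He].

### Unweighted sums

Let $Q\subset\mathbb N_0^d\setminus\{0\}$ be finite, let $s:Q\to\mathbb N\cup\{\infty\}$, and put $Q_k=\{u:s(u)\le k\}$. Call $(Q,s)$ *realizable* if, for every $\Phi$ and all $U^{s(u)}(\Phi)$-uniform sets $A_u$, there are infinite $B_1,\dots,B_d\subset\mathbb N$ with
$$B_1^{\oplus u_1}+\dots+B_d^{\oplus u_d}\subset A_u\qquad\text{for all }u\in Q.$$

**Theorem A.** *The pair $(Q,s)$ is realizable if and only if both of the following hold.*

1. *Every function $Q_1\to\mathbb Z$ is the restriction of a linear form with integer coefficients.*
2. *For each $k\ge2$, every function $Q_k\to\mathbb Q$ is the restriction of a rational polynomial of degree at most $k$ with zero constant term.*

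The case $d=1$ is the sharp form of the theorems of Radić and of Hernández and Radić.

**Corollary 1.** *Let $\ell_1,\dots,\ell_k\in\mathbb N$ be distinct and let $s_1\le\dots\le s_k$. Uniformity of each $A_i$ of degree $s_i$ guarantees an infinite $B$ with $B^{\oplus\ell_i}\subset A_i$ for all $i$ if and only if $s_i\ge i$ for all $i$, and either $s_1\ge2$ or $\ell_1=1$.*

Thus the degrees $(k,\dots,k)$ in Radić's theorem can be lowered to $(1,2,\dots,k)$. Moreover, in all our results, **if only one set has degree 1, it may be any set of positive upper density along $\Phi$**.

The same degrees work for infinitely many sets, where [R, §5.2] requires every set to be $U^\infty(\Phi)$-uniform.

**Theorem B.** *Let $A_1$ have positive upper density along $\Phi$, and let $A_i$ be $U^i(\Phi)$-uniform for each $i\ge2$. Then there are $b_1<b_2<\cdots$ with $\{b_i,b_{i+1},\dots\}^{\oplus i}\subset A_i$ for every $i$.*

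### Weighted sums

A *word* is a tuple $w=(w_1,\dots,w_m)$ of nonzero integers with $w_1>0$. Define
$$w(B)=\{w_1b_1+\dots+w_mb_m:\ b_1>\dots>b_m\text{ in }B\}.$$
Put $|w|=w_1+\dots+w_m$. The *slope* of $w$ is $(w_1+\dots+w_{m-1})/w_m$. For a composition $\gamma=(\gamma_1,\dots,\gamma_r)$ of $k$ into positive parts, let
$$M_\gamma(w)=\sum_{j_1<\dots<j_r}w_{j_1}^{\gamma_1}\cdots w_{j_r}^{\gamma_r}.$$
These $2^{k-1}$ functions span the $\mathbb Q$-vector space $\mathrm{QSym}_k$ of quasisymmetric functions of degree $k$. One has $\mathrm{QSym}_k\mathrm{QSym}_l\subset\mathrm{QSym}_{k+l}$ [G].

Let $W$ be a finite nonempty set of words, let $s:W\to\mathbb N\cup\{\infty\}$, and put $W_k=\{w:s(w)\le k\}$. Call $(W,s)$ *realizable* if, for every $\Phi$ and all $U^{s(w)}(\Phi)$-uniform sets $A_w$, some infinite $B\subset\mathbb N$ has $w(B)\subset A_w$ for all $w\in W$.

We call $W$ *prefix-closed* if it contains all nonempty initial segments of its words. The family $\{(1),(1,1),\dots,(1,\dots,1)\}$ in Radić's theorem is an example.

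**Theorem C.** *For prefix-closed $W$, the pair $(W,s)$ is realizable if and only if all of the following hold.*

1. *$W_1$ is empty or consists of one word $w$, and this word has $|w|=\pm1$.*
2. *For each $k\ge2$, every function $W_k\to\mathbb Q$ is the restriction of an element of $\mathrm{QSym}_k$.*
3. *The words of $W$ have distinct slopes.*

*Given (3), condition (2) is automatic for $k\ge\#W$.*

This is an analogue for infinite patterns of the true complexity criterion of Gowers and Wolf [GW]. In the following examples, $b>b'>b''$ range over $B$.

- The sums $b,\ b+b',\ b+2b',\ b+b'+b''$ can be placed in any four sets of degrees $1,2,3,3$.
- The sums $b,\ b-b'$ can be placed in any two sets of degrees $1,2$.
- The sums $b,\ b+b',\ b+b'+2b''$ cannot always be placed in three $U^\infty(\Phi)$-uniform sets.

For families that are not prefix-closed, (1) and (2) remain necessary. They are sufficient when all the prefixes have distinct slopes, since missing prefixes can be given $A_w=\mathbb N$ and $s(w)=\infty$. We do not classify the remaining families.

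**Corollary 2.** *For $k\ge2$, the largest family of words that is realizable with $s\equiv k$ has exactly $2^{k-1}$ elements.*

### Method and credit

Following [KMRR1, KMRR3], we encode sumsets by recurrent configurations, and we find these using a measure lifted from a pronilfactor. The idea of enlarging the measure on the pronilfactor comes from [HR], where the Hall–Petresco nilmanifold is used. Our Lemma 5.3 refines their projection argument. Our groups are relatives of those in [L2], and Lemma 5.1 is an analogue of Ziegler's theorem [Z].

We cover the pronilfactor by a homogeneous space of a free pronilpotent adelic group. Its grading lets us use function algebras other than polynomials. Continuity of translations on this space replaces the multiple recurrence theorem used in [KMRR3]. No earlier sumset theorem is used.

## 2. Standard facts

For a measure-preserving system, not necessarily ergodic, put $\Delta_hf=f\cdot\overline{f\circ T^h}$ and
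$$\|f\|_{U^k}^{2^k}=\lim_{H_1\to\infty}\mathbb E_{h_1\le H_1}\cdots\lim_{H_k\to\infty}\mathbb E_{h_k\le H_k}\int\Delta_{h_1}\cdots\Delta_{h_k}f\,d\mu .$$
Call a bounded function *negligible* if all these seminorms vanish. We use the following facts. For (F1)–(F3) see [HK1, HK3].

**(F1)** The seminorms increase with $k$, and they can also be computed with $H_1=\dots=H_k\to\infty$. The quantity $\|f\|_{U^k}^{2^k}$ is the integral of its values on the ergodic components. The seminorm $\|f\|_{U^1}$ is the $L^2$ norm of the projection of $f$ onto the invariant functions.

**(F2)** Every ergodic system has a factor $Z$, an inverse limit of minimal nilsystems, such that $f-\mathbb E(f|Z)$ is negligible for all bounded $f$. The system $Z$ is distal and uniquely ergodic. All eigenfunctions come from continuous eigenfunctions of $Z$.

**(F3)** Suppose $\|f\|_{U^k}=0$ with $k\ge2$. Let $g$ be a bounded function on a factor that is an inverse limit of $(k-1)$-step nilsystems, with any invariant measure. Then $\int fgh\,d\mu=0$ for every bounded invariant function $h$. (Apply the structure theorem on each ergodic component. Ergodic measures on a nilsystem are Haar measures of subnilsystems [L1].)

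**(F4)** A minimal nilsystem with a marked point is isomorphic to the orbit closure of the identity coset under a translation on some nilmanifold $H/\Gamma$, with $H$ connected and simply connected [L1, §1].

**(F5)** On such a nilmanifold, the flow $\exp(tY)$ is minimal and uniquely ergodic if no nonzero rational functional on $\mathfrak h/[\mathfrak h,\mathfrak h]$ vanishes at $Y$ [AGH].

If $f$ is real and negligible and $q_1,\dots,q_r$ are nonzero integers, then
$$\limsup_{H_1\to\infty}\mathbb E_{|h_1|<H_1}\cdots\limsup_{H_r\to\infty}\mathbb E_{|h_r|<H_r}\Big|\int\Delta_{q_1h_1}\cdots\Delta_{q_rh_r}f\,d\mu\Big|=0.\tag{2.1}$$
Indeed, the iterated average of $|\int\Delta_{h_1}\cdots\Delta_{h_r}f|^2$ is at most $\|f\|_{U^{r+1}}^{2^{r+1}}=0$. The signs of the $h_j$ do not affect the integral, and restricting to multiples of the $q_j$ costs a constant factor. In particular, $f$ is negligible for every power $T^c$ with $c\ge1$.

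**Lemma 2.1.** *Let $c\in\mathbb N$, and let $(A_u)$ be a countable family in which $A_u$ is $U^{s(u)}(\Phi)$-uniform and $s(u)<\infty$. There are an ergodic system $(X,\mu,T)$, with $T$ a homeomorphism of a compact metric space, a point $a\in X$ and clopen sets $E_u$ such that:*

1. *$A_u=\{n\in\mathbb Z:T^na\in E_u\}$, $\delta_u:=\mu(E_u)>0$ and $\|1_{E_u}-\delta_u\|_{U^{s(u)}}=0$;*
2. *$a$ is generic for $\mu$ along intervals $J_N$ whose lengths and left endpoints tend to $+\infty$;*
3. *the factor map $\pi:X\to Z$ of (F2) is a continuous factor map, and $e^{2\pi i/c}$ is an eigenvalue.*

*One set with $s(u)=1$ may instead be any set of positive upper density along $\Phi$.*

*Proof.* We follow [HK2] and [KMRR1, Lemma 5.8]. Let $X_0$ be the product of the rotation on $\mathbb Z/c\mathbb Z$ and one shift $\{0,1\}^{\mathbb Z}$ for each $u$. Let $a_0=(0,(1_{A_u})_u)$, and let $E_u$ be the corresponding cylinder sets.

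Along a subsequence of $\Phi$, the point $a_0$ is generic for an invariant measure $\mu_0$. By (F1), almost every ergodic component $\mu_1$ of $\mu_0$ satisfies (1), with $\delta_u=d_\Phi(A_u)$. Almost every component is also supported in $\operatorname{supp}\mu_0$. Fix such a component. For the exceptional set, choose the subsequence and the component so that $\mu_1(E_u)>0$; its $U^1$ condition then follows from ergodicity.

Let $Z$ be the factor of $(X_0,\mu_1)$ given by (F2). Let $\mu$ be the graph joining on $X=X_0\times Z$, and let $\pi$ be the projection. Choose a $\mu$-generic point $(x_1,z_1)$ with $x_1\in\operatorname{supp}\mu_0$. There is a nonprincipal ultrafilter on $\mathbb N$ along which $T^na_0\to x_1$. Since $Z$ is distal, the limit of $T^n$ along this ultrafilter is a bijection of $Z$, so it sends some $z_0$ to $z_1$.

Put $a=(a_0,z_0)$. Its forward orbit shadows arbitrarily long initial segments of the orbit of $(x_1,z_1)$, at arbitrarily late times. This gives (2). ∎

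## 3. A theorem about graphs

A *pattern* is a finite directed graph $(V,\mathcal E)$ with a root $o$ and a map $p:V\to\mathbb Z^d$ with $p(o)=0$. No edge enters $o$, and every vertex is reachable from $o$. Put $V^*=V\setminus\{o\}$. An edge $e$ goes from $e^-$ to $e^+$, and we put $v(e)=p(e^+)-p(e^-)$. We require the following.

- **(P1)** For some $c\in\mathbb N$, the edges leaving $o$ are $e_1,\dots,e_d$, and $v(e_i)$ is $c$ times the $i$th standard basis vector.
- **(P2)** Each $v(e)$ is nonzero, and the vectors $(p(e^-),v(e))\in\mathbb Z^{2d}$ are pairwise linearly independent.
- **(P3)** Each *null vertex*, meaning each $u\in V^*$ with $p(u)=0$, has exactly one incoming edge and no outgoing edge.

For any tuple $x$ indexed by vertices, write $x^\pm=(x_{e^\pm})_{e\in\mathcal E}$. Let $p_i\in\mathbb Q^V$ and $v_i\in\mathbb Q^{\mathcal E}$ be the coordinates of $p$ and $v$.

Given subspaces $R_k\subset\mathbb Q^V$ for $k\ge0$, define subspaces of $\mathbb Q^{\mathcal E}$ by
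$$D_0=0,\qquad D_k=\sum_{i=1}^dv_i\,(R_{k-1}^-+D_{k-1}).$$
Thus $D_k$ is spanned by the products $v_{i_1}\cdots v_{i_j}r^-$ with $1\le j\le k$ and $r\in R_{k-j}$. Call $(R_k)$ *admissible* if:

- **(R1)** $R_0$ is the space of constants, each $p_i$ lies in $R_1$, $R_kR_l\subset R_{k+l}$, and elements of $R_k$ vanish at $o$ when $k\ge1$;
- **(R2)** $r^+-r^-\in D_k$ for all $r\in R_k$.

**Theorem D.** *Let $(R_k)$ be admissible, let $s:V^*\to\mathbb N$, and put $V_k=\{u:s(u)\le k\}$. Assume that $m\mapsto(p(u)\cdot m)_{u\in V_1}$ maps $\mathbb Z^d$ onto $\mathbb Z^{V_1}$, and that $R_k$ restricts onto $\mathbb Q^{V_k}$ for every $k\ge2$. Let $A_u$ be $U^{s(u)}(\Phi)$-uniform for each $u\in V^*$.*

*Then there is a sequence $(b_n)$ in $\mathbb N^d$, strictly increasing in each coordinate, such that*
$$v(\epsilon_1)\cdot b_{n_1}+\dots+v(\epsilon_m)\cdot b_{n_m}\in A_u$$
*for every path $\epsilon_1,\dots,\epsilon_m$ from $o$ to $u\in V^*$ and all $n_1>\dots>n_m$.*

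**Sufficiency in Theorem A.** Take $V=\{0,\dots,r\}^d\supset Q$ with $p(u)=u$, and with an edge for each unit step in a positive coordinate direction. This is a pattern with $c=1$. For $k\ge1$, let $R_k$ consist of the polynomials of degree at most $k$ that vanish at $0$. Condition (R1) is clear.

Since $v_i^2=v_i$, the space $D_k$ contains $v_iP^-$ for every polynomial $P$ of degree less than $k$. For $P\in R_k$ we have $P^+-P^-=\sum_iv_i(\partial_iP)^-$, where $\partial_i$ is the forward difference. This proves (R2).

Give the vertices of $V^*\setminus Q$ the set $\mathbb N$ and degree $\infty$. For large $k$, the space $R_k$ restricts onto $\mathbb Q^{V^*}$, so we may replace $\infty$ by a large integer. Apply Theorem D, and let $B_i$ consist of the $i$th coordinates of the $b_n$ with $n\equiv i\pmod d$. An element of $\sum_iB_i^{\oplus u_i}$, with its terms listed by decreasing index, is a sum along a path to $u$. ∎

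**Sufficiency in Theorem C.** Take $d=1$, $V=W\cup\{\emptyset\}$ and $p(w)=|w|$, with an edge from each word to its one-letter extensions in $W$. Distinctness of slopes is (P2). It also gives (P1) and (P3), because one-letter words and one-letter extensions of null words all have slope $0$.

Let $R_k$ be the restriction of $\mathrm{QSym}_k$ to $V$. Then (R1) holds. Condition (R2) follows from
$$M_\gamma(wq)-M_\gamma(w)=M_{(\gamma_1,\dots,\gamma_{r-1})}(w)\,q^{\gamma_r},$$
where $wq$ is $w$ followed by the letter $q$, and $M_\emptyset=1$.

We claim that $R_k$ restricts onto $\mathbb Q^W$ when $k\ge\#W$. Otherwise there is a nontrivial relation $\sum_wc_wM_\gamma(w)=0$ valid for all compositions $\gamma$ of $k$. Let $W'$ be the set of longest words in its support, and let $m$ be their length. Prefix-closedness gives $\#W'\le k-m+1$. The compositions with $m$ parts show that
$$\sum_{w\in W'}c_w\,w_1\cdots w_m\,P(w)=0$$
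for every homogeneous polynomial $P$ of degree $k-m$. All words have the same first letter, so this holds for every polynomial $P$ of degree at most $k-m$ in $w_2,\dots,w_m$. Such polynomials interpolate arbitrary values on $W'$, a contradiction.

We may therefore replace the degree $\infty$ by a large integer and apply Theorem D. ∎

**Proof of Corollary 2.** The upper bound follows from the necessity of condition (2), which is proved in §7 for all finite families.

For the lower bound, consider $2^{k-1}$ words $(1,w_2,\dots,w_k)$ whose later letters are independent variables. The polynomials $M_\gamma(1,w_2,\dots,w_k)$ are linearly independent, so $\det(M_\gamma(w))$ is a nonzero polynomial. The slopes of the distinct prefixes are distinct rational functions. Choose positive integer values for which the determinant is nonzero and the slopes are distinct.

Give these words degree $k$ and their proper prefixes degree $\infty$. Condition (2) holds in degree $k$, and multiplication by powers of $M_{(1)}(w)=|w|$ gives it in higher degrees. Apply Theorem C. ∎

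## 4. A homogeneous cover of the pronilfactor

### Weighted Lie algebras

A *weighted Lie algebra* is a rational Lie algebra $\mathfrak h=\bigoplus_{j\ge1}\mathfrak h^j$ with $\dim\mathfrak h^j<\infty$ and $[\mathfrak h^i,\mathfrak h^j]\subset\mathfrak h^{i+j}$. A *character* of $\mathfrak h$ is a rational linear functional that vanishes on all brackets and in all large weights.

Let $\mathbb A$ be the adeles of $\mathbb Q$. For $\mathbb K=\mathbb Q,\mathbb R,\mathbb A$, the Baker–Campbell–Hausdorff formula makes $H(\mathbb K)=\prod_j\mathfrak h^j\otimes\mathbb K$ a group. Put $H=H(\mathbb A)$, with the product topology, and $[H]=H/H(\mathbb Q)$. We embed $H(\mathbb R)$ in $H$ at the real place.

Let $H^{(j)}$ be the quotient of $H$ by the weights above $j$. The map $[H^{(j)}]\to[H^{(j-1)}]$ is the quotient by a free action of the compact group $\mathfrak h^j\otimes(\mathbb A/\mathbb Q)$. Hence $[H]=\varprojlim[H^{(j)}]$ is a compact metrizable space on which $H$ acts continuously.

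By strong approximation for unipotent groups [PR, §7.1], $[H^{(j)}]$ is the inverse limit of the nilmanifolds $H^{(j)}(\mathbb R)/\Gamma$, over the lattices $\Gamma\subset H^{(j)}(\mathbb Q)$. Thus $[H]$, with any translation from $H(\mathbb R)$, is an inverse limit of nilsystems.

Choose a basis of each $\mathfrak h^j$. Let $\eta_H$ be the probability measure on $H$ whose coordinates are independent and uniform on $[0,1)\times\widehat{\mathbb Z}$, a fundamental domain for $\mathbb A/\mathbb Q$. The identity lies in the support of $\eta_H$.

**Lemma 4.1.**

1. *The space $[H]$ has a unique $H$-invariant probability measure $m_H$. It is the image of $\eta_H$.*
2. *Let $\mathfrak h'\subset\mathfrak h$ be a weighted subalgebra, let $g\in H$ normalize $H'$, and let $y\in g[H']$. If $h$ has law $\eta_{H'}$, then $hy$ has law $gm_{H'}$.*
3. *Let $Y_1,\dots,Y_d\in H(\mathbb R)$ commute, and suppose no nonzero character vanishes on all of them. Then the $\mathbb R^d$-action they generate on $[H]$ is minimal and uniquely ergodic.*

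*Proof.* Consider probability measures on $[H]$ whose projection to each $[H^{(j)}]$ is invariant under $\mathfrak h^j\otimes(\mathbb A/\mathbb Q)$. By induction on $j$, there is at most one. Every $H$-invariant probability measure has this property.

Call a continuous map $\tau:H\to H$ *triangular* if $\tau(h)^j-h^j$ depends only on $h^1,\dots,h^{j-1}$, for each $j$. Conditioning on these coordinates shows that the image of $\eta_H$ under $h\mapsto\tau(h)H(\mathbb Q)$ has the property above. So this image does not depend on $\tau$. Left translations are triangular, which proves (1).

For (2), write $y=gg'H(\mathbb Q)$ with $g'\in H'$, and use the triangular map $h\mapsto g^{-1}hgg'$ of $H'$.

For (3), there are only countably many characters, so some real combination of the $Y_i$ is killed by no nonzero character. Apply (F5) to this combination on each nilmanifold in the inverse limit. ∎

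### The cover

Fix the system from Lemma 2.1. Let $(\tilde X,\tilde\mu,T^t)$ and $(\tilde Z,T^t)$ be the suspension flows of height one over $X$ and $Z$. We regard $X$ as a subset of $\tilde X$ and extend $\pi$ to $\tilde X\to\tilde Z$.

The time-one map of $\tilde X$ is measurably isomorphic to $T\times\mathrm{id}$ on $X\times[-\frac12,\frac12)$. Seminorms on $\tilde X$ refer to this map. By (F1) and (F2), $f-\mathbb E(f|\tilde Z)$ is negligible for every bounded $f$. The closed set $\hat E_u=\bigcup_{|t|\le1/2}T^tE_u$ satisfies $\|1_{\hat E_u}-\delta_u\|_{U^{s(u)}}=0$.

Let $\mathfrak g$ be the free rational Lie algebra on $X_1,X_2,\dots$, where $X_j$ has weight $j$. Let $\mathfrak g_k$ be the span of the brackets of length $k$, so that $\mathfrak g_k=[\mathfrak g_1,\mathfrak g_{k-1}]$ for $k\ge2$. Let $G_{\ge k}$ be the normal subgroup of $G$ corresponding to $\bigoplus_{l\ge k}\mathfrak g_l$.

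**Lemma 4.2.** *There are rationally independent reals $\alpha_1=1,\alpha_2,\dots$ with the following property. Put $Y=\sum_j\alpha_jX_j$, and let $T^t$ act on $[G]$ as translation by $tY$. This flow is minimal and uniquely ergodic, and there is a continuous factor map $\rho:[G]\to\tilde Z$ sending the identity coset to $\pi a$.*

*Proof.* Apply (F4) to the nilsystems defining $Z$, marked by the images of $\pi a$. We obtain nilmanifolds $H_i/\Gamma_i$ with translations $\exp Y_i$. The map
$$T^tz\mapsto\big(t,(\exp(tY_i)z_i)_i\big)\qquad(z\in Z,\ t\in\mathbb R)$$
embeds $\tilde Z$ in $\mathbb T\times\prod_iH_i/\Gamma_i$ as the orbit closure of the base point. Regard $\mathbb T=\mathbb R/\mathbb Z$ as one more of these nilflows.

Choose the $\alpha_j$ so that their rational span contains the coordinates of every $Y_i$ in a rational basis. Then each $Y_i$ is a finite sum $\sum_j\alpha_jX_{ij}$ with $X_{ij}$ rational. The Lie homomorphism $X_j\mapsto X_{ij}$ vanishes in large weights and sends $Y$ to $Y_i$. It therefore induces a continuous equivariant map $[G]\to H_i/\Gamma_i$ preserving base points.

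The flow on $[G]$ is minimal and uniquely ergodic by Lemma 4.1(3). So the product of these maps has image $\tilde Z$. ∎

By Lemma 2.1(3), there is a continuous $\theta:\tilde Z\to\mathbb T$ with $\theta(\pi a)=0$ and $\theta\circ T^t=\theta+t/c$. The map $\theta\circ\rho$ is $G_{\ge2}$-invariant. Indeed, it agrees on a dense orbit with the map $[G]\to\mathbb A/\mathbb Q\to\mathbb T$ given by the coefficient of $X_1$ divided by $c$.

Fix a Borel disintegration of $\tilde\mu$ over $\tilde Z$. For $y\in[G]$, let $\mu_y$ be its value at $\rho(y)$. Unique ergodicity of $\tilde Z$ gives $\int\mu_y\,dm_G=\tilde\mu$.

**Lemma 4.3.** *Let $j\in\mathbb Z$, $f(y)=\mu_y(T^j\hat E_u)$ and $k=s(u)$. If $k=1$, then $\mathbb E_{1\le h\le H}f\circ T^h\to\delta_u$ in $L^2(m_G)$. If $k\ge2$, then*
$$\int f(gy)\,d\eta_{G_{\ge k}}(g)=\delta_u\quad\text{for $m_G$-almost every }y.$$

*Proof.* The first assertion follows from the mean ergodic theorem on $\tilde X$ by taking conditional expectations.

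For the second, Lemma 4.1(2) shows that the integral is constant on each $G_{\ge k}$-orbit. These orbits are the fibres of $[G]\to[G/G_{\ge k}]$. Since $m_G$ is invariant, the integral is the conditional expectation of $f$ on $[G/G_{\ge k}]$. This factor is an inverse limit of $(k-1)$-step nilsystems. Now apply (F3) to $1_{T^j\hat E_u}-\delta_u$ on the relatively independent joining of $\tilde X$ and $[G]$ over $\tilde Z$. ∎

## 5. Random configurations

Assume the hypotheses of Theorem D. Define
$$\mathfrak l=\bigoplus_{k\ge1}\mathfrak g_k\otimes R_k\subset\mathfrak g^V,\qquad\mathfrak k=\bigoplus_{k\ge1}\mathfrak g_k\otimes D_k\subset\mathfrak g^{\mathcal E}.$$
By (R1), both $D_kD_l$ and $R_k^-D_l$ lie in $D_{k+l}$. So $\mathfrak l$ and $\mathfrak k$ are weighted subalgebras, and $\mathfrak k$ is an ideal in $\mathfrak l^-+\mathfrak k$. Let $L$ and $K$ be their groups.

By (R2), $\xi^+\equiv\xi^-\pmod{\mathfrak k}$ for $\xi\in\mathfrak l$. Hence, for $g\in L$, the element $g^-$ normalizes $K$ and $g^+\in g^-K$.

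For $z=gL(\mathbb Q)\in[L]\subset[G]^V$, put $\nu_z=g^-m_K$. Both $z^-$ and $z^+$ lie in $g^-[K]$. By Lemma 4.1(2),
$$\nu_z\text{ is the law of }\kappa z^+\text{ when }\kappa\text{ has law }\eta_K.\tag{5.1}$$
In particular, $\nu_z$ does not depend on the choice of $g$.

For $t\in\mathbb R^d$, let $\mathbf T^t$ act on tuples indexed by edges, by $T^{v(e)\cdot t}$ in coordinate $e$. Let $S^t$ act on tuples indexed by vertices, by $T^{p(u)\cdot t}$ in coordinate $u$.

Since $Y\otimes v_i\in K$ and $Y\otimes p_i\in L$, these actions preserve $\nu_z$ and $m_L$ respectively. By unique ergodicity of $[G]$, every marginal of $\nu_z$ is $m_G$. So is the marginal of $m_L$ at every vertex $u$ with $p(u)\ne0$.

**Lemma 5.1.** *For $\eta_L$-almost every $g$, the action $\mathbf T$ on $g^-[K]$ is uniquely ergodic.*

*Proof.* This action is conjugate to the action on $[K]$ generated by the elements $\mathrm{Ad}(g^-)^{-1}(Y\otimes v_i)$. Let $\chi$ be a character of $\mathfrak k$. The quantities
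$$\chi\big(\mathrm{Ad}(g^-)^{-1}(Y\otimes v_i)\big),\qquad1\le i\le d,$$
are polynomials in finitely many real coordinates of $g$. There are countably many characters, and a nonzero polynomial vanishes only on a null set. By Lemma 4.1(3), it suffices to show that $\chi=0$ if these polynomials all vanish identically.

In that case their constant and linear terms give
$$\chi(Y\otimes v_i)=0,\qquad\chi([\xi^-,Y\otimes v_i])=0\quad(\xi\in\mathfrak l).$$
The $\alpha_j$ are rationally independent, so the same identities hold with any $X_j$ in place of $Y$. Thus $\chi$ vanishes on $\mathfrak g_k\otimes v_iR_{k-1}^-$ for all $k\ge1$. For $k\ge2$ it also vanishes on
$$\mathfrak g_k\otimes v_iD_{k-1}=[\mathfrak g_1\otimes v_i,\ \mathfrak g_{k-1}\otimes D_{k-1}]\subset[\mathfrak k,\mathfrak k].$$
These spaces span $\mathfrak k$, so $\chi=0$. ∎

Choose $z$ with law $m_L$. Given $z$, choose independent points $x_u\in\tilde X$ with laws $\mu_{z_u}$, for the vertices with $p(u)\ne0$. Put $x_o=a$, and let $\sigma$ be the law of $(z,x)$.

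The measure $\sigma$ is $S$-invariant, and each random point $x_u$ has law $\tilde\mu$. Almost surely $\pi x_u=\rho z_u$; this includes the root, because $z_o$ is the identity coset. The tuple $x^-$ is defined, by (P3). Put
$$\lambda_z=\int\bigotimes_{e\in\mathcal E}\mu_{y_e}\,d\nu_z(y).$$
Let $\Omega(x)\subset\tilde X^{\mathcal E}$ be the closed set of limit points of $\mathbf T^tx^-$ as $\min_it_i\to+\infty$.

**Proposition 5.2.** *Almost surely, $\operatorname{supp}\lambda_z\subset\Omega(x)$.*

*Proof.* Let $I_N=c^{-1}(J_N+[0,1))$. We prove that
$$\mathbb E_{t\in I_N^d}\prod_ef_e(T^{v(e)\cdot t}x_{e^-})\longrightarrow\int\bigotimes_ef_e\,d\lambda_z\quad\text{in }L^1(\sigma)\tag{5.2}$$
for bounded real Borel functions $f_e$, where $f_{e_1},\dots,f_{e_d}$ are continuous.

This suffices. Along a subsequence, (5.2) then holds almost surely for a countable dense family of tuples of continuous functions. So the empirical measures of $\mathbf T^tx^-$ converge to $\lambda_z$, while $\min I_N\to\infty$.

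*Step 1: negligible functions.* Suppose that $f=f_{e_0}$ is negligible for some edge $e_0$ not leaving the root. We show that the left side of (5.2) tends to $0$. We may assume $|f_e|\le1$ for all $e$.

Put $F_e(t,x)=f_e(T^{v(e)\cdot t}x_{e^-})$, and write $\langle F\rangle_N=\mathbb E_{t\in I_N^d}\int F\,d\sigma$. The $L^1$ norm of the left side equals $\langle F_*\prod_eF_e\rangle_N$ for a function $F_*(x)$ that depends on $N$ and is bounded by $1$.

Let $(m,h)\in\mathbb Z^{2d}$ act by $(t,x)\mapsto(t+h,S^mx)$. Each element preserves $\langle\cdot\rangle_N$ up to an error $o(1)$, uniformly over functions bounded by $1$. Its effect on $F_e$ is to replace $f_e$ by $f_e\circ T^{\ell_e(m,h)}$, where
$$\ell_e(m,h)=p(e^-)\cdot m+v(e)\cdot h.$$

List the factors other than $F_{e_0}$ as $F_1,\dots,F_r$. By (P2), each $F_j$ is fixed by some $\gamma_j\in\mathbb Z^{2d}$ with $q_j:=\ell_{e_0}(\gamma_j)\ne0$. For $F_*$, take $\gamma_j=(0,h)$ with $v(e_0)\cdot h\ne0$.

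Put $F=F_{e_0}F_2\cdots F_r$. Averaging along $\gamma_1$ and applying Cauchy–Schwarz gives, for fixed $H_1$,
$$|\langle F_1F\rangle_N|^2\le\mathbb E_{h,h'\in[1,H_1]}\big\langle F\cdot(F\circ\gamma_1^{h-h'})\big\rangle_N+o(1).$$
The differenced versions of $F_2,\dots,F_r$ keep their invariances, so we can repeat this with $\gamma_2,\dots,\gamma_r$. For each $t$, the point $T^{v(e_0)\cdot t}x_{e_0^-}$ has law $\tilde\mu$. We obtain, for all $H_1,\dots,H_r$,
$$\limsup_N|\langle F_1F\rangle_N|^{2^r}\le2^r\,\mathbb E_{|h_1|<H_1}\cdots\mathbb E_{|h_r|<H_r}\Big|\int\Delta_{q_1h_1}\cdots\Delta_{q_rh_r}f\,d\tilde\mu\Big|.$$
By (2.1), the left side is $0$.

*Step 2: reduction.* By Step 1, for each edge not leaving the root we may replace $f_e$ by $\mathbb E(f_e|\tilde Z)$. This does not change the right side of (5.2), because the marginals of $\nu_z$ are $m_G$.

For uniformly bounded functions, both sides of (5.2) are Lipschitz in each such $f_e$ for the $L^1(\tilde\mu)$ norm, uniformly in $N$. So we may assume that $f_e=g_e\circ\pi$ with $g_e\in C(\tilde Z)$, for each edge not leaving the root. The left side then depends only on $z$.

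*Step 3: the root edges.* Fix $z$ for which Lemma 5.1 holds. Let $\omega$ be any weak limit of the empirical measures of
$$\big((T^{ct_i}a)_{i\le d},\ \mathbf T^tz^-\big),\qquad t\in I_N^d.$$
Denote the coordinates on $\tilde X^d\times[G]^{\mathcal E}$ by $((a_i),y)$. The measure $\omega$ is invariant under the corresponding $\mathbb R^d$-action. Under $\omega$, each $a_i$ has law $\tilde\mu$ and $y$ has law $\nu_z$. By continuity, $\pi a_i=\rho y_{e_i}$ on its support.

The $i$th standard basis vector acts on $a_i$ by $T^c$ and fixes the other $a_j$. On $y$ it acts as an inverse limit of nilsystems. The function $f_{e_i}-\mathbb E(f_{e_i}|\tilde Z)$ is negligible for $T^c$. By (F3), in the integral
$$\int\prod_if_{e_i}(a_i)\prod_{e^-\ne o}g_e(\rho y_e)\,d\omega$$
we may therefore replace each $f_{e_i}(a_i)$ in turn by $\int f_{e_i}\,d\mu_{y_{e_i}}$. The result is the right side of (5.2). So (5.2) holds almost surely, and hence in $L^1$. ∎

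Define $\vartheta=\vartheta(z)\in[0,1)^d$ by $\vartheta_i\equiv\theta(\rho z_{e_i^+})\pmod1$. Then $\vartheta(S^tz)\equiv\vartheta(z)+t$, so $\vartheta$ is uniformly distributed. For $u\in V^*$ put
$$C_u(z)=T^{\lfloor p(u)\cdot\vartheta+1/2\rfloor}\hat E_u.$$
For each $u$, only finitely many different sets occur. Given $\kappa\in K$, define
$$\phi_u(z)=\begin{cases}\mu_{z_u}(C_u(z))&\text{if }p(u)\ne0,\\ \mu_{\kappa_ez_u}(\hat E_u)&\text{if }u=e^+\text{ is null.}\end{cases}$$

**Lemma 5.3.** *For $\eta_K$-almost every $\kappa$ and every $u\in V^*$,*
$$\mathbb E_{m_L}\big(\phi_u\,\big|\,\vartheta,\ (z_{u'})_{u'\in V_{s(u)}\setminus\{u\}}\big)=\delta_u.$$
*Consequently $\int\prod_u\phi_u\,dm_L=\prod_u\delta_u$.*

*Proof.* Suppose first that $k=s(u)\ge2$. For each $l\ge k$, choose $r_l\in R_l$ equal to $1$ at $u$ and to $0$ on the rest of $V_k$. For $g\in G_{\ge k}$, let $g_l$ be its component of bracket length $l$.

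The element $\sum_{l\ge k}g_l\otimes r_l$ of $L$ preserves $m_L$. It fixes all the conditioning variables and sends $z_u$ to $gz_u$. If $u$ is not null, average over $g$ with law $\eta_{G_{\ge k}}$ and apply Lemma 4.3.

If $u=e^+$ is null, then $\kappa_egz_u$ and $g\kappa_ez_u$ have the same law as $g$ varies, by Lemma 4.1(2). By (5.1), the point $\kappa_ez_u$ has law $m_G$ under $\eta_K\times m_L$. So for almost every $\kappa$, Lemma 4.3 applies at $\kappa_ez_u$ for almost every $z$. The same averaging then gives the claim.

Now suppose $s(u)=1$. Choose $m\in\mathbb Z^d$ with $p(u)\cdot m=1$ and $p(u')\cdot m=0$ for the other $u'\in V_1$. In particular, $u$ is not null. The map $S^m$ fixes the conditioning variables and sends $z_u$ to $Tz_u$. Average over its powers and apply Lemma 4.3.

The last assertion follows by removing the factors $\phi_u$ one at a time, in order of decreasing degree. ∎

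## 6. Proofs of Theorems D and B

### Proof of Theorem D

*A recurrent configuration.* By (5.1), $\lambda_z$ is the average of the measures $\bigotimes_e\mu_{\kappa_ez_{e^+}}$ over $\kappa$. By Fubini's theorem, $\eta_K$-almost every $\kappa$ therefore satisfies
$$\prod_e\operatorname{supp}\mu_{\kappa_ez_{e^+}}\subset\operatorname{supp}\lambda_z\quad\text{for almost every }z.\tag{6.1}$$
The identity lies in the support of $\eta_K$. So there is a sequence $\kappa^{(j)}$ tending to the identity whose terms satisfy both (6.1) and Lemma 5.3. Write $\Sigma_e^j(z)=\operatorname{supp}\mu_{\kappa^{(j)}_ez_{e^+}}$.

The map $y\mapsto\operatorname{supp}\mu_y$ is Borel for the Hausdorff metric, and $G$ acts continuously on $[G]$ preserving $m_G$. By Lusin's theorem, $\Sigma_e^j(z)\to\operatorname{supp}\mu_{z_{e^+}}$ in measure whenever $e^+$ is not null. After passing to a subsequence, we have almost surely
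$$\operatorname{dist}(x_{e^+},\Sigma_e^j(z))\to0\quad\text{whenever $e^+$ is not null.}\tag{6.2}$$

Consider the event that $x_u\in C_u(z)$ for all non-null $u\in V^*$, and $\Sigma_e^j(z)$ meets $\hat E_{e^+}$ whenever $e^+$ is null. By Lemma 5.3, its probability is at least $\prod_u\delta_u$, for each $j$. So with positive probability it occurs for infinitely many $j$.

Fix such a pair $(z,x)$ that also satisfies Proposition 5.2, (6.1) for all $\kappa^{(j)}$, and (6.2). Since $\vartheta$ is uniformly distributed, we may also require $p(u)\cdot\vartheta\notin\frac12+\mathbb Z$ for all $u$.

For each of these $j$, choose a point of $\prod_e\Sigma_e^j(z)\subset\Omega(x)$ as follows. Its $e$-coordinate is nearest to $x_{e^+}$ if $e^+$ is not null, and lies in $\hat E_{e^+}$ otherwise. Take a limit point of these choices. By (P3), it defines one point $x_u\in\hat E_u=C_u(z)$ for each null vertex $u$. We now have
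$$x_u\in C_u(z)\text{ for all }u\in V^*,\qquad x^+\in\Omega(x).$$
If there are no null vertices, (6.1) and (6.2) show that $x^+\in\Omega(x)$ holds almost surely.

*Integer times.* Choose $t_n$ tending to $+\infty$ in each coordinate with $\mathbf T^{t_n}x^-\to x^+$. Applying $\theta\circ\pi$ on the root edges gives $t_n\to\vartheta$ modulo $\mathbb Z^d$. So $t_n=m_n+\vartheta+o(1)$ with $m_n\in\mathbb Z^d$. Put $x'=S^{-\vartheta}x$. Then $x'_o=a$ and
$$T^{v(e)\cdot m_n}x'_{e^-}\to x'_{e^+}\quad\text{for every edge }e.\tag{6.3}$$

The set $X$ is closed in $\tilde X$ and invariant under integer times. Induction along paths therefore gives $x'_u\in X$ for all $u$. The condition $x_u\in C_u(z)$ gives $x'_u\in T^tE_u$ for some $|t|<1$. Since $x'_u\in X$, we must have $t=0$. Thus $x'_u\in E_u$.

*The sequence.* Put $O^0_o=X$ and $O^0_u=E_u$ for $u\in V^*$. Suppose that open neighbourhoods $O_u^{n-1}$ of the points $x'_u$ in $X$ have been defined. By (6.3), choose $b_n\in\mathbb N^d$, larger than the previous terms in each coordinate, with $T^{v(e)\cdot b_n}x'_{e^-}\in O^{n-1}_{e^+}$ for all $e$. Set
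$$O_u^n=O_u^{n-1}\cap\bigcap_{e^-=u}T^{-v(e)\cdot b_n}O_{e^+}^{n-1}.$$
This is again an open neighbourhood of $x'_u$.

For $n>n'$, the map $T^{v(e)\cdot b_n}$ sends $O^n_{e^-}$ into $O^{n'}_{e^+}$. Start at $a$ and follow a path to $u$, using the indices $n_1>\dots>n_m$. We end in $O_u^0=E_u$, so the corresponding sum lies in $A_u$. ∎

The hypotheses on the sets $A_u$ were used only through Lemma 2.1. This justifies the assertion in §1 about a single set of degree 1.

### Proof of Theorem B

Apply Lemma 2.1 and §4 to all the sets $A_i$ at once, with $c=1$ and $s(i)=i$. For each $r$, consider the path $0\to1\to\dots\to r$ with the polynomial spaces $R_k$ of §3. It satisfies the hypotheses of Theorem D.

Let $\sigma_r$ be the resulting law of $(z_i,x_i)_{i\le r}$. Restriction maps the group $L$ for $r+1$ onto the group $L$ for $r$. So the measures $\sigma_r$ are consistent, by the uniqueness in Lemma 4.1(1). By Lemma 5.3,
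$$\sigma_r^*=\Big(\prod_{i=1}^r\delta_i^{-1}1_{C_i(z)}(x_i)\Big)\sigma_r$$
is also a consistent family of probability measures.

Take a typical point of their Kolmogorov extension. Since $\sigma_r^*\ll\sigma_r$, each of its truncations satisfies $x^+\in\Omega(x)$. Passing to integer times as above gives points $x'_0=a$ and $x'_i\in E_i$, not depending on $r$, such that (6.3) holds on each finite path for a suitable sequence $(m_n)$.

Now construct $(b_n)$ as above, using at stage $n$ only the first $n$ edges. If $n_1>\dots>n_i\ge i$, then each of these stages uses the first $i$ edges. Hence $b_{n_1}+\dots+b_{n_i}\in A_i$. ∎

## 7. Necessity

Write $\mathbf e(x)=e^{2\pi ix}$. Fix a subsequence $\Phi$ of $([1,N])_N$ along which the countably many sequences considered below jointly admit correlations. In each counterexample, sets that are not specified are taken to be $\mathbb N$.

### Congruence obstructions

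Suppose that condition (1) of Theorem A or C fails. Then the map $m\mapsto(u\cdot m)_{u\in Q_1}$, respectively $m\mapsto(|w|m)_{w\in W_1}$, fails to be surjective modulo some prime.

Choose a tuple of residues outside its image, and take the corresponding residue classes as the sets of degree 1. They are $U^1(\Phi)$-uniform. Every infinite set has an infinite subset in a single residue class, so the required sumsets do not exist.

### A criterion

Call $\varphi:\mathbb Z\to\mathbb T$ *$k$-uniform* if $\|\mathbf e(r\varphi)\|_{U^k(\Phi)}=0$ for all integers $r\ne0$. Call it *$\infty$-uniform* if this holds for all $k$.

If $\varphi$ is $k$-uniform and $J$ is a closed arc of positive length with rational endpoints, then $\mathbb N\cap\varphi^{-1}(J)$ is $U^k(\Phi)$-uniform (compare [R, §7]). Indeed, $\varphi$ is equidistributed by Weyl's criterion. Approximate $1_J-|J|$ by its Fejér means, and bound the error using
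$$\|f\|_{U^k(\Phi)}^{2^k}\le\|f\|_\infty^{2^k-1}\limsup_N\mathbb E_{\Phi_N}|f|.$$

Given a nonprincipal ultrafilter on $\mathbb N$, define the iterated limit
$$\Lambda_w\varphi=\lim_{b_m}\cdots\lim_{b_1}\varphi(w_1b_1+\dots+w_mb_m).$$
If $B$ belongs to the ultrafilter and $w(B)\subset\varphi^{-1}(J)$, then $\Lambda_w\varphi\in J$.

It follows that $(W,s)$ is not realizable if there are a nonempty $W'\subset W$ and $s(w)$-uniform functions $\varphi_w$ such that
$$\sum_{w\in W'}\Lambda_w\varphi_w=0\quad\text{for every nonprincipal ultrafilter.}\tag{7.1}$$
To see this, take $A_w=\mathbb N\cap\varphi_w^{-1}(J_w)$, for arcs with $0\notin\sum_wJ_w$.

The same criterion applies to $(Q,s)$. There we use $d$ ultrafilters, one containing each $B_i$. The limit $\Lambda_u$ takes $u_1$ summands along the first ultrafilter, then $u_2$ along the second, and so on.

### Polynomial obstructions

Let $\alpha$ be irrational. The function $\alpha n^k$ is $k$-uniform, since its $k$-fold difference is $k!\,\alpha h_1\cdots h_k$. Expanding the $k$th power gives
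$$\Lambda_w(\alpha n^k)=\sum_\gamma M_\gamma(w)\beta_\gamma,\qquad\Lambda_u(\alpha n^k)=\sum_{1\le r_1+\dots+r_d\le k}\binom{u_1}{r_1}\cdots\binom{u_d}{r_d}\beta_r.$$
In the first sum, $\gamma$ runs over the compositions of $k$. In the second, monomials are grouped by the set of summands they involve, with $r_i$ summands from the $i$th block. The elements $\beta_\gamma,\beta_r\in\mathbb T$ depend on the ultrafilters but not on $w$ or $u$.

Suppose condition (2) of Theorem C fails in degree $k$. Then there are integers $c_w$ for $w\in W_k$, not all zero, with $\sum_wc_wM_\gamma(w)=0$ for all $\gamma$. The functions $\varphi_w(n)=c_w\alpha n^k$, for those $w$ with $c_w\ne0$, satisfy (7.1).

If condition (2) of Theorem A fails, we argue in the same way. Each product of binomial coefficients above is a polynomial in $u$ of degree at most $k$ with zero constant term. This completes the proof of Theorem A. Prefix-closedness has not been used so far.

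### Repeated slopes

Let $\psi(x)=\sin2\pi x+\cos2\pi x-1$. Choose primes $P_j$ with $P_{j+1}\ge4^jP_1\cdots P_j$, and define
$$\varphi(n)=\sum_{j\ge1}j\,\psi(n/P_j)\pmod1,\qquad\varphi_q(n)=\varphi(qn).$$
The series converges because $\psi$ is Lipschitz and $\psi(0)=0$. For fixed $h$, the series for $\varphi(n+h)-\varphi(n)$ converges uniformly in $n$, and its terms are periodic. So this difference extends to a continuous function $d_h:\widehat{\mathbb Z}\to\mathbb T$.

**Lemma 7.1.** *Every nontrivial finite integer combination $\varphi'=\sum_{q\ne0}c_q\varphi_q$ is $\infty$-uniform.*

*Proof.* Nonzero multiples of $\varphi'$ have the same form, so it suffices to show that $\|\mathbf e(\varphi')\|_{U^k(\Phi)}=0$ for each $k$.

We have $\varphi'(n)=\sum_jj\,\Psi(n/P_j)$, where $\Psi(x)=\sum_qc_q\psi(qx)$. For $q>0$, the coefficients of $\cos2\pi qx$ and $\sin2\pi qx$ in $\Psi$ are $c_q+c_{-q}$ and $c_q-c_{-q}$. So $\Psi$ is nonconstant. Hence
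$$\Theta(x,y)=\sum_{\epsilon\in\{0,1\}^k}(-1)^{\epsilon_1+\dots+\epsilon_k}\Psi(x+\epsilon\cdot y)=\sum_q\widehat\Psi(q)\,\mathbf e(qx)\prod_{i=1}^k\big(1-\mathbf e(qy_i)\big)$$
is a nonconstant real trigonometric polynomial on $\mathbb T^{k+1}$. Its gradient vanishes only on a null set, so its distribution is absolutely continuous. By the Riemann–Lebesgue lemma, $\int\mathbf e(j\Theta)\to0$ as $j\to\infty$.

We compute the seminorm along the values $H=P_1\cdots P_j$. For $h\in[1,H]^k$, the terms with index $i>j$ contribute $O(H\sum_{i>j}i/P_i)=o(1)$ to the $k$-fold difference of $\varphi'$, uniformly in $n$. By the Chinese remainder theorem, the average given by the remaining terms factors:
$$\|\mathbf e(\varphi')\|_{U^k(\Phi)}^{2^k}=\lim_{j\to\infty}\prod_{i\le j}\mathbb E_{n,h\bmod P_i}\,\mathbf e\big(i\,\Theta(n/P_i,h/P_i)\big).$$
Every factor has modulus at most $1$. The last factor is a Riemann sum equal to $\int\mathbf e(j\Theta)+O(j/P_j)$, which tends to $0$. ∎

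Now suppose that distinct words $w,w'$ of a prefix-closed family $W$ have the same slope, with $w$ at least as long as $w'$. Write $w=uq$ and $w'=u'q'$, where $q,q'$ are the last letters. Then $q'|u|=q|u'|$.

Given a nonprincipal ultrafilter, let $\beta=\lim_bb\in\widehat{\mathbb Z}$. Put $\Lambda_\emptyset=0$, which is consistent with $\varphi(0)=0$. Continuity of the functions $d_h$ gives
$$\Lambda_w\varphi_{q'}-\Lambda_u\varphi_{q'}=\lim_bd_{qq'b}(q'|u|\beta)=\lim_bd_{qq'b}(q|u'|\beta)=\Lambda_{w'}\varphi_q-\Lambda_{u'}\varphi_q.$$

The words $u$ and $u'$ lie in $W\cup\{\emptyset\}$. Collect the terms belonging to each word, and discard the empty word and any trivial combination. The term $\Lambda_w\varphi_{q'}$ survives, because $w\notin\{u,u',w'\}$. By Lemma 7.1, we obtain a relation (7.1) with $\infty$-uniform functions. So $(W,s)$ is not realizable for any $s$. This completes the proof of Theorem C. ∎
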